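\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ld}{\operatorname{L}}

\title{The exact error in the mean-field limit\\ for Riesz interaction gradient flows}
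\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the gradient flow of $N$ particles in $\R^d$ with repulsive potential $|x|^{-s}$, $0<s<d$, started from independent positions, without noise or cutoff. We determine the exact order of the bias in the mean-field approximation for all $d$ and $s$, up to logarithms at one exponent. It follows that the central limit theorem around the mean-field solution holds if and only if $s<\max\{\frac d2,\frac{2(d-1)}3\}$. In particular, it fails for Coulomb interactions in every dimension $d\ge4$. The obstruction is a microscopic stress created by the dynamics, which we compute explicitly for $\frac d2-1<s<d-2$.

\bigskip
\section{Introduction}

Let $d\ge1$ and $0<s<d$, and denote the Riesz potential and the corresponding force by
\[g(x):=\tfrac1s|x|^{-s},\qquad K(x):=-\nabla g(x)=x|x|^{-s-2}.\]
The gradient flow of the energy $\frac1{2N}\sum_{i\ne j}g(x_i-x_j)$ reads
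\begin{equation}\label{eq:ode}
\partial_tx_i^t=\frac1N\sum_{j:j\ne i}K(x_i^t-x_j^t),\qquad x_i^t|_{t=0}=x_i^\circ,\qquad i=1,\ldots,N.
\end{equation}
It is globally defined if the initial positions are distinct. When $N$ is large, the empirical measure $\mu_N^t:=\frac1N\sum_i\delta_{x_i^t}$ is approximated by the solution of
\begin{equation}\label{eq:pde}
\partial_t\mu^t+\Div(\mu^tu^t)=0,\qquad u^t:=-\nabla h^t,\qquad h^t:=g\ast\mu^t,\qquad\mu^t|_{t=0}=\mu^\circ.
\end{equation}

For regular solutions of~\eqref{eq:pde}, the validity of this approximation is now well understood. Hauray~\cite{Hauray} treated $s<d-2$ for well-separated initial positions (see also~\cite{HS,NS}), and Berman and \"Onnheim~\cite{BO} treated $d=1$. Duerinckx~\cite{D16} brought the modulated energy into the problem and reached $s<1$ in dimension~$2$. His method was extended to $d-2\le s<d$ by Serfaty~\cite{S20}, and to all $s<d$ by Nguyen, Rosenzweig and Serfaty~\cite{NRS}. Its sharp form is due to Rosenzweig and Serfaty~\cite{RS} and to Hess-Childs, Rosenzweig and Serfaty~\cite{HRS}: the modulated energy, which behaves like a squared distance between $\mu_N^t$ and $\mu^t$, remains $O(N^{s/d-1})$. We refer to~\cite{R26} for a survey.

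The next question is to describe the error $\mu_N^t-\mu^t$ when the initial positions are independent. For smooth interactions, the error is to leading order a centered Gaussian field of size $N^{-1/2}$ that solves the linearized equation, as first shown by Braun and Hepp~\cite{BH} for Newtonian dynamics. Its expectation is $O(N^{-1})$, see e.g.~\cite{D21}. Central limit theorems of the same form have since been proven for several singular interactions, both with diffusion~\cite{WZZ,DGR,WZ} and in the kinetic setting~\cite{DJ}. On the other hand, equilibrium Riesz gases are known to carry a microscopic energy of order $N^{s/d-1}$~\cite{PS,LS}. One may therefore suspect that the microscopic arrangement of the particles becomes macroscopically visible when $s$ is large. Our purpose is to find exactly when this happens for~\eqref{eq:ode}, and at what order.

We assume throughout that
\begin{equation}\label{eq:A}
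\begin{array}{l}
\mu\in C([0,T];\Sc(\R^d))\text{ is a solution of~\eqref{eq:pde} consisting of probability densities,}\\
\text{and }x_1^\circ,\ldots,x_N^\circ\text{ are independent with law }\mu^\circ.
\end{array}
\end{equation}
Our observables are the Schwartz functions and the second moment, that is, the elements of $\Tc:=\Sc(\R^d)\oplus\R|x|^2$. The adjoint of the linearization of~\eqref{eq:pde} is generated by
\[L^t\phi(x):=\int_{\R^d}(\nabla\phi(x)-\nabla\phi(y))\cdot K(x-y)\mu^t(y)dy=u^t\cdot\nabla\phi(x)+g\ast\Div(\mu^t\nabla\phi)(x).\]
For $\phi\in\Tc$ and $t\in[0,T]$, let $(\phi^{\tau,t})_{0\le\tau\le t}$ solve $(\partial_\tau+L^\tau)\phi^{\tau,t}=0$ with $\phi^{t,t}=\phi$ (cf.\ Section~\ref{sec:lin}). We define the remainder $R_N^t(\phi)$ by
\begin{equation}\label{eq:defR}
\int\phi\,d(\mu_N^t-\mu^t)=\int\phi^{0,t}\,d(\mu_N^\circ-\mu^\circ)+R_N^t(\phi).
\end{equation}
The first term on the right is an average of independent centered variables. Hence $R_N^t$ carries the whole bias, and any deviation from the classical central limit theorem. Its size turns out to be
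\begin{equation}\label{eq:eps}
\e_N:=\begin{cases}
N^{-1},&\text{if }s<\frac d2-1;\\
N^{-1}\log^2N,&\text{if }s=\frac d2-1;\\
N^{-\frac{d-s}{s+2}},&\text{if }\frac d2-1<s<d-2;\\
N^{-\frac{d-s}d},&\text{if }s\ge d-2.
\end{cases}
\end{equation}

In the third regime we also identify the limit, in terms of a two-body problem. Let $Y^t$ be the flow of $u$, and set $A^t:=\nabla Y^t$. For $z\ne0$, let $Z^t=Z^t(x,z)$ solve
\begin{equation}\label{eq:Z}
\partial_tZ^t=\nabla u^t(Y^t(x))Z^t+2K(Z^t),\qquad Z^0=z.
\end{equation}
With $S(z):=z\otimes K(z)$, define a matrix field $\Pi^t$ by
\begin{equation}\label{eq:Pi}
\Pi^t(Y^t(x)):=\mu^\circ(x)\,\mu^t(Y^t(x))\int_{\R^d}\Big(S(Z^t(x,z))-S(A^t(x)z)\Big)dz.
\end{equation}
This integral converges absolutely for $s>\frac d2-1$ (cf.\ Section~\ref{sec:pairs}). We can now state our main result.

\begin{theor}\label{th:main}
Let $d\ge1$ and $0<s<d$, and assume~\eqref{eq:A}.
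\begin{enumerate}[(i)]
\item \emph{Upper bound:} For all $\phi\in\Tc$, we have $\sup_{t\in[0,T]}\E|R_N^t(\phi)|\le C_\phi\e_N$.
\item \emph{Optimality:} Let $s\ne\frac d2-1$. There is $t_0>0$ such that for each $t\in(0,t_0]$ there is $c_t>0$ with
\[\E\int|x|^2d(\mu_N^t-\mu^t)\le-c_t\e_N\qquad\text{for all $N$ large enough.}\]
If $s>\frac d2-1$, then in addition $\Pm\big[R_N^t(|x|^2)\le-c_t\e_N\big]\to1$.
\item \emph{Next-order term:} Let $\frac d2-1<s<d-2$. For all $\phi\in\Tc$ and $t\in[0,T]$,
\[\lim_{N\uparrow\infty}\E\bigg|\frac{R_N^t(\phi)}{\e_N}-\frac12\int_0^t\int_{\R^d}\nabla^2\phi^{\tau,t}:\Pi^\tau\,dx\,d\tau\bigg|=0.\]
\end{enumerate}
\end{theor}

Comparing $\e_N$ with $N^{-1/2}$ gives the exact range of validity of the central limit theorem.

\begin{cor}\label{cor:clt}
Assume~\eqref{eq:A}, and set
\[s_*:=\max\Big\{\frac d2,\frac{2(d-1)}3\Big\},\qquad\eta_N^t(\phi):=\sqrt N\int\phi\,d(\mu_N^t-\mu^t).\]
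\begin{enumerate}[(i)]
\item If $s<s_*$, the finite-dimensional distributions of $(\eta_N^t(\phi))_{t\in[0,T],\phi\in\Tc}$ converge to those of the centered Gaussian field with covariance $\operatorname{Cov}_{\mu^\circ}(\phi^{0,t},\psi^{0,t'})$.
\item If $s=s_*$ and $t\in(0,t_0]$, the sequence $\eta_N^t(|x|^2)$ is tight, but none of its limit laws is a centered Gaussian. For $d\ge5$ it converges in law to a Gaussian with negative mean, given by Theorem~\ref{th:main}(iii).
\item If $s>s_*$ and $t\in(0,t_0]$, then $\eta_N^t(|x|^2)\to-\infty$ in probability.
\end{enumerate}
\end{cor}

\begin{rems}$ $
\begin{enumerate}[(a)]
\item Assumption~\eqref{eq:A} allows for vacuum, and only finitely many derivatives of $\mu$ are actually used. Smooth initial data give smooth solutions for all times if $s\le d-2$, and for short times if $s>d-2$; see~\cite{S20,HRS,CJ} and the references therein. The failure of the central limit theorem for $s\ge s_*$ occurs for \emph{every} solution satisfying~\eqref{eq:A}.

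\item Since $\E\mu_N^t$ is the law of one particle, the theorem gives the optimal weak rate of convergence of the first marginal. For Coulomb interactions in dimension $d\ge3$, this rate is exactly $N^{-2/d}$. The central limit theorem then holds for $d=3$ and fails for $d\ge4$. The growth of $|x|^2$ is not the cause of this failure. Indeed, if $\mu^t$ is compactly supported, multiplying $|x|^2$ by a cutoff equal to $1$ on the support can only decrease $\eta_N^t$.

\item The bound $\E|R_N^t(\phi)|\lesssim N^{s/d-1}$, and hence the central limit theorem for $s<d/2$, follows by a standard duality argument from the commutator estimates of~\cite{RS,HRS}. We claim no novelty for it, and reprove it only because we need the ingredients. The new statements are the lower bounds, the upper bound for $s<d-2$, and the limit in~(iii). The error $N^{s/d-1}$ in the commutator estimates is optimal among all configurations, but we have $\e_N\ll N^{s/d-1}$ for every $s<d-2$. For independent data, this error is thus attained by the dynamics if and only if $s\ge d-2$.

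\item Item~(iii) states that $\E\mu_N=\mu+\e_N\nu+o(\e_N)$ in the weak sense, where
\[\partial_t\nu+\Div(\nu u+\mu K\ast\nu)=\tfrac12\Div\Div\Pi,\qquad\nu|_{t=0}=0.\]
The stress $\Pi$ depends on the whole history of the strain along trajectories. For short times it is a negative pressure proportional to $t^{(d-s)/(s+2)}(\mu^\circ)^2$, cf.~\eqref{eq:smallt}. Formula~\eqref{eq:Pi} is in the spirit of the pair contribution to the stress of a dilute suspension computed by Batchelor and Green~\cite{BG}.

\item Several questions are left open. For $s\ge d-2$ we find the order of $R_N^t$ but not its limit, which should involve an infinite particle system. For $s>s_*$ we do not describe the fluctuations around the exact mean $\E\mu_N^t$. At $s=\frac d2-1$ we do not claim that the power of the logarithm is optimal. The logarithmic potential is not considered.
\end{enumerate}
\end{rems}

\medskip
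\noindent{\bf Notation.}
Constants $C,c>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d,s,T,\mu$, unless a subscript indicates otherwise. We write $a_-:=\max\{-a,0\}$, $a\wedge a':=\min\{a,a'\}$ and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. Time superscripts are often omitted. We set
\[f:=\mu_N-\mu,\qquad w_i:=\partial_tx_i-u(x_i),\qquad y_i^t:=Y^t(x_i^\circ),\qquad e_i:=x_i-y_i,\]
so that the $y_i^t$ are independent with law $\mu^t$. We also set
\[D:=\frac2N\sum_i|w_i|^2,\qquad\Theta:=\frac1N\sum_i|e_i|^2.\]
The two microscopic lengths are $\ell:=N^{-1/d}$ and $b:=N^{-1/(s+2)}$.

\section{Proof of Theorem~\ref{th:main}}

\subsection{Strategy of the proof}

For a kernel $W(x,y)$, write $U[W]:=\iint_{x\ne y}W(x,y)\,df(x)df(y)$. Functions of one variable are viewed as kernels by evaluating them at $x-y$. The modulated energy, and the commutator associated with a vector field $v$, are
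\[\Ec:=U[g],\qquad Q[v]:=U\big[(v(x)-v(y))\cdot K(x-y)\big].\]
As $K$ is odd, both $\nu=\mu_N$ and $\nu=\mu$ satisfy
\[\partial_t\int\phi\,d\nu=\frac12\iint_{x\ne y}(\nabla\phi(x)-\nabla\phi(y))\cdot K(x-y)\,d\nu(x)d\nu(y).\]
Subtracting, we get $\partial_t\int\phi\,df=\int L\phi\,df+\frac12Q[\nabla\phi]$, and therefore
\begin{equation}\label{eq:RQ}
R_N^t(\phi)=\frac12\int_0^tQ^\tau[\nabla\phi^{\tau,t}]\,d\tau.
\end{equation}
We combine this with the identity on which the modulated energy method rests (see~\cite{D16} and~\cite[Lemma~2.1]{S20}). It is obtained by direct differentiation, for any $0<s<d$, and reads
\begin{equation}\label{eq:dE}
\partial_t\Ec=-D-Q[u].
\end{equation}

Our proof depends on keeping the dissipation $D$, which we use in three ways.

First, $D$ controls the mean square distance $\Theta$ between the particles and the independent points $y_i$. For $s<d-2$, a configuration that is close to an independent sample cannot have a modulated energy as negative as $-N^{s/d-1}$. Quantifying this, we close a Gronwall estimate at the smaller order $\e_N$.

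Second, an independent sample contains many close pairs, and separating them dissipates an energy of order $\e_N$. So $\Ec$ becomes negative of that order. Since $Q[x]=s\Ec$, this is seen by the second moment.

Third, for $\frac d2-1<s<d-2$, we follow most of the close pairs and show that they obey~\eqref{eq:Z}. This yields only lower bounds on the energy at each scale and on $D$, since nothing is known about the other particles. However, these lower bounds satisfy~\eqref{eq:dE} with equality, which leaves no room for any other contribution. We thus never have to analyze clusters of three or more particles.

\subsection{The linearized equation}\label{sec:lin}

Recall that $\hat g(\xi)=c|\xi|^{s-d}$. For integers $k>d/2$, let $X^k$ be the Hilbert space of real functions with integrable Fourier transform such that
\[\|\phi\|_k^2:=\int\langle\xi\rangle^{2k}\hat g(\xi)^{-1}|\hat\phi(\xi)|^2d\xi<\infty,\]
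and set $X^\infty:=\bigcap_kX^k$. Since $\hat g$ is locally integrable, we have $\int\langle\xi\rangle^j|\hat\phi|\lesssim_k\|\phi\|_k$ for $k>j+d/2$. It follows that $X^k$ is an algebra. Note also that $\Sc(\R^d)\subset X^\infty$ and $h\in C([0,T];X^\infty)$.

\begin{lem}\label{lem:fourier}
Let $\omega>0$ be radial and $C^1$ on $\R^d\setminus\{0\}$, nondecreasing in $|\xi|$, with $|\xi||\nabla\omega|/\omega$ bounded and $\int\omega^{-1}<\infty$. Then, for real $v$ and $\phi$,
\[\Big|\int\omega\,\widehat{v\cdot\nabla\phi}\;\overline{\hat\phi}\,\Big|\lesssim_\omega\bigg(\int|\xi||\hat v|+\Big(\int\omega|\xi|^2|\hat v|^2\Big)^{\frac12}\bigg)\int\omega|\hat\phi|^2.\]
\end{lem}

\begin{proof}
Write the left-hand side as a double integral and symmetrize it under $(\xi,\eta)\mapsto(-\eta,-\xi)$. It then suffices to show that the kernel
\[|\hat v(\xi-\eta)|\frac{|\eta\,\omega(\xi)-\xi\,\omega(\eta)|}{\omega(\xi)^{1/2}\omega(\eta)^{1/2}},\qquad|\eta|\le|\xi|,\]
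defines a bounded operator on $\Ld^2$. Set $\zeta=\xi-\eta$. Where $|\eta|\ge|\xi|/2$, the kernel is $\lesssim_\omega|\zeta||\hat v(\zeta)|$, and Young's inequality applies. Elsewhere we have $|\zeta|\simeq|\xi|$, so the kernel is $\lesssim_\omega|\zeta||\hat v(\zeta)|\omega(\zeta)^{1/2}\omega(\eta)^{-1/2}$, which is Hilbert--Schmidt.
\end{proof}

\begin{lem}[Dual equation]\label{lem:dual}
Let $\phi\in X^\infty$ and $F\in C([0,t];X^\infty)$. The equation $(\partial_\tau+L^\tau)\psi^\tau=F^\tau$ with $\psi^t=\phi$ has a unique solution in $C^1([0,t];X^\infty)$. It satisfies $\|\psi^\tau\|_k\lesssim_k\|\phi\|_k+\int_\tau^t\|F\|_k$.
\end{lem}

\begin{proof}
The operator $L^\tau$ is bounded from $X^{k+2}$ to $X^k$, continuously in $\tau$. By the usual approximation with a sharp frequency cutoff, it suffices to prove $\langle L\phi,\phi\rangle_k\lesssim_k\|\phi\|_k^2$.

For the transport part, this is Lemma~\ref{lem:fourier} with $\omega=\langle\xi\rangle^{2k}/\hat g$. The other part is a positive multiple of
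\[-\sum_{j=0}^k\binom kj\int\nabla^j(\mu\nabla\phi):\nabla^{j+1}\phi.\]
The terms with no derivative on $\mu$ are nonpositive. Those with one derivative on $\mu$ are multiples of $\int\nabla\mu\cdot\nabla|\nabla^j\phi|^2$. In these and in all remaining terms, one integration by parts leaves at most $k$ derivatives on each factor $\phi$. We conclude since $\mu\in\Sc(\R^d)$ and $X^k$ embeds in $H^k+W^{k,\infty}$.
\end{proof}

This defines $\phi^{\tau,t}$ for $\phi\in\Sc(\R^d)$. For $\phi=|x|^2$, we note that $L|x|^2=2sh$. We then set $\phi^{\tau,t}:=|x|^2+\psi^{\tau,t}$, where $\psi^{\tau,t}$ is given by the lemma with $F=-2sh$ and zero final value. As $x\cdot K(x)=sg(x)$, formula~\eqref{eq:RQ} becomes the virial identity
\begin{equation}\label{eq:virial}
R_N^t(|x|^2)=s\int_0^t\Ec^\tau d\tau+\frac12\int_0^tQ^\tau[\nabla\psi^{\tau,t}]\,d\tau,\qquad\|\psi^{\tau,t}\|_k\lesssim_kt.
\end{equation}

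\subsection{Modulated energy and decomposition into scales}

Following an idea of~\cite{HRS}, we write $g$ as a superposition of Bessel kernels. Set $m:=d+2$, and let $\Phi$ have Fourier transform proportional to $\langle\xi\rangle^{-2m}$. This function is radial, positive and $C^3$. It satisfies
\[\Phi(x)\simeq\langle x\rangle^{m-\frac{d+1}2}e^{-|x|},\qquad|\nabla^j\Phi|\lesssim\Phi\quad\text{for }j\le3.\]
Set $\Phi_r:=\Phi(\cdot/r)$. By homogeneity, we may normalize $\Phi$ so that
\[g=\int_0^1\Phi_r\frac{dr}{r^{1+s}}+G,\qquad G:=\int_1^\infty\Phi_r\frac{dr}{r^{1+s}}.\]
The function $G$ is bounded. Its Fourier transform is radial and decreasing, with
\[\hat G\simeq|\xi|^{s-d}\langle\xi\rangle^{d-s-2m},\qquad|\nabla\hat G|\lesssim\hat G/|\xi|.\]
Define the nonnegative quantities
\[V:=\iint G(x-y)\,df(x)df(y),\qquad\Ac:=\int_0^1|U[\Phi_r]|\frac{dr}{r^{1+s}}+V,\]
where the diagonal is included in $V$. Then
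\begin{equation}\label{eq:Edec}
\Ec=\int_0^1U[\Phi_r]\frac{dr}{r^{1+s}}+V-\frac{G(0)}N.
\end{equation}
By Plancherel's formula, we also have
\begin{equation}\label{eq:Vcontrols}
|U[\Phi_r]|\lesssim V+\tfrac1N\quad\text{for }1\le r\le2,\qquad\Big|\int\phi\,df\Big|\lesssim_\phi V^{\frac12}\quad\text{for }\phi\in\Sc(\R^d).
\end{equation}

We call a deterministic symmetric $C^2$ kernel $W$ \emph{admissible at scale} $r\in(0,1]$ if it is pointwise nonnegative, positive semidefinite, and satisfies
\[r^j|\nabla^jW(x,y)|\lesssim e^{-\frac{|x-y|}{3r}},\qquad j=0,1,2.\]
For instance, $\Phi_r$ is admissible at scale $r$. Any admissible kernel satisfies
\begin{equation}\label{eq:trivial}
U[W]_-\lesssim r^d\wedge N^{-1}.
\end{equation}
The bound $r^d$ follows by discarding the terms in $\mu_N\otimes\mu_N$ and $\mu\otimes\mu$. The bound $N^{-1}$ follows by restoring the diagonal. The next lemma reduces all upper bounds to lower bounds for admissible kernels.

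\begin{lem}\label{lem:comm}
Let $v=\nabla\psi$ with $\|\psi\|_{2m}\le1$, and set $k_r(x,y):=-(v(x)-v(y))\cdot\nabla\Phi_r(x-y)$. For a suitable constant $C_0$, the kernels $W_r^\pm:=C_0\Phi_{2r}\pm k_r$ are admissible at scale $r$ for all $r\in(0,1]$. Moreover,
\begin{equation}\label{eq:Qdec}
\Big|Q[v]-\int_0^1U[k_r]\frac{dr}{r^{1+s}}\Big|\lesssim V,
\end{equation}
and
\begin{equation}\label{eq:key}
\Ac+|Q[v]|\lesssim\Ec+\frac CN+C\int_0^1\Big(U[\Phi_r]_-+U[W_r^+]_-+U[W_r^-]_-\Big)\frac{dr}{r^{1+s}}.
\end{equation}
\end{lem}

\begin{proof}
We have $\|v\|_{W^{m,\infty}}\lesssim1$ and $|x||\nabla\Phi(x)|\lesssim\Phi(x/2)$. This gives the pointwise properties of $W_r^\pm$.

Given a finite signed measure $\nu$, set $F:=\Phi_r\ast\nu\in H^{m+1}$, so that $\nu=cr^{-d}(1-r^2\Delta)^mF$. Then
\[\iint k_r\,d\nu\,d\nu=-2\int v\cdot\nabla F\,d\nu=-2cr^{-d}\sum_{j=0}^m\binom mjr^{2j}\int\nabla^j(v\cdot\nabla F):\nabla^jF.\]
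We expand by Leibniz' rule, integrate by parts the terms $v\cdot\nabla|\nabla^jF|^2$, and use $r\le1$. This yields
\[\Big|\iint k_r\,d\nu\,d\nu\Big|\lesssim r^{-d}\sum_{j=0}^mr^{2j}\|\nabla^jF\|_{\Ld^2}^2\simeq\iint\Phi_r\,d\nu\,d\nu\simeq\iint\Phi_{2r}\,d\nu\,d\nu.\]
Hence $W_r^\pm$ is positive semidefinite for $C_0$ large.

The left-hand side of~\eqref{eq:Qdec} equals $2|\int v\cdot\nabla(G\ast f)\,df|$. It is bounded by Lemma~\ref{lem:fourier}, applied with $\omega=1/\hat G$ and $\phi=G\ast f$ after mollifying $f$.

Finally, we have $|U[k_r]|\le C_0|U[\Phi_{2r}]|+U[W_r^+]_-+U[W_r^-]_-$. Together with~\eqref{eq:Edec}, \eqref{eq:Vcontrols} and~\eqref{eq:Qdec}, this gives~\eqref{eq:key}.
\end{proof}

We shall also split the velocities into near and far parts. Fix a smooth radial $\chi$ with $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. For $\rho\le1$, set $g^\rho:=(1-\chi(\cdot/\rho))g$ and $K^\rho:=-\nabla g^\rho$. Then
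\begin{equation}\label{eq:far}
|\widehat{g^\rho}(\xi)|\lesssim_n|\xi|^{s-d}\langle\rho\xi\rangle^{-n}\qquad\text{for all }n,
\end{equation}
and
\begin{equation}\label{eq:wsplit}
w_i=\frac1N\sum_{j:j\ne i}(K-K^\rho)(x_i-x_j)+K^\rho\ast f(x_i)+(g-g^\rho)\ast\nabla\mu(x_i).
\end{equation}
The function $(g-g^\rho)\ast\nabla\mu$ is $O(\rho^{d-s})$ in $W^{1,\infty}$.

\subsection{Gronwall arguments}

Let $U_0[W]$ be defined like $U[W]$, with the $y_i$ in place of the $x_i$. Let $W$ be admissible at scale $r$, and let $\bar W$ be obtained by centering $W$ in each variable with respect to $\mu$. Then
\[U_0[W]=N^{-2}\sum_{i\ne j}\bar W(y_i,y_j)+O(r^d/N).\]
Terms corresponding to distinct unordered pairs are orthogonal. Together with the trivial first moment bound, this gives
\begin{equation}\label{eq:iid}
\E|U_0[W]|\lesssim r^d\wedge(r^{d/2}/N).
\end{equation}
We begin with the estimate of~\cite{RS,HRS}.

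\begin{prop}\label{prop:det}
For all $t\in[0,T]$ and $\|\psi\|_{2m}\le1$,
\[|\Ec^t|+\Ac^t+|Q^t[\nabla\psi]|\lesssim|\Ec^0|+N^{s/d-1}.\]
Moreover, $\E\Ec^0=-\frac1N\int h^0\mu^\circ$ and $\E|\Ec^0|=o(N^{s/d-1})$.
\end{prop}

\begin{proof}
By~\eqref{eq:trivial} and~\eqref{eq:key}, we have $\Ac+|Q[\nabla\psi]|\lesssim\Ec+CN^{s/d-1}$. The first claim follows from~\eqref{eq:dE} and Gronwall's lemma. The value of $\E\Ec^0$ is a direct computation. By~\eqref{eq:Edec}, \eqref{eq:iid} and $\E V^0\lesssim1/N$, we get $\E|\Ec^0|\lesssim(N^{2(s/d-1)}+N^{-1})\log N$.
\end{proof}

Below the Coulomb exponent, we replace~\eqref{eq:trivial} by a comparison with the independent points $y_i$. In that range, $Nb^d$ is a negative power of $N$. Set $n(r):=r/b+Nr^d$.

\begin{lem}[Comparison with an independent sample]\label{lem:compare}
Let $s<d-2$ and $t\in[0,T]$.
\begin{enumerate}[(i)]
\item On an event $\Omega^t$ of probability $1-O(N^{-2})$, every ball of radius $r\in[b,1]$ contains at most $Cn(r)$ of the points $y_i^t$.
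\item If $W$ is admissible at scale $r\in[b,1]$, then
\begin{equation}\label{eq:compare}
\E\big[U[W]_-\big]\lesssim\frac{r^{d/2}}N+\Big(\frac{r^{d-2}}N\,\E\Theta\Big)^{\frac12}+\frac{n(r)}{Nr^2}\,\E\Theta.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For~(i), it suffices to consider the $O(\log N)$ dyadic values of $r$ and the cubes $q$ of a grid of mesh $r$. The probability that one of these cubes contains $k$ points or more is at most
\[\sum_q\frac{(N\mu(q))^k}{k!}\le N\frac{(CNr^d)^{k-1}}{k!}.\]
Take $k=\lceil C_1n(r)\rceil$ with $C_1$ large. If $Nr^d\le(Nb^d)^{1/2}$, the bound is $O(N^{-3})$ because $k\ge C_1$. Otherwise $k\ge r/b\ge N^c$, and the bound is $O(N2^{-k})$. This proves~(i).

For~(ii), we use the following one-sided Taylor inequality, valid for all $x,y,e,e'\in\R^d$:
\[W(x+e,y+e')\ge W(x,y)+\nabla W(x,y)\cdot(e,e')-C\frac{|e|^2+|e'|^2}{r^2}\exp\Big(-\frac{|x-y|}{3r}\Big).\]
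For $|e|+|e'|\le r$ this is Taylor's formula. Otherwise it follows from $W\ge0$, since the right-hand side is nonpositive for $C$ large. The weight in the error term is evaluated at the unperturbed points, so no information on the clustering of the $x_i$ is needed.

Set $W\mu:=\int W(\cdot,y)\mu(y)dy$, so that $|\nabla^2W\mu|\lesssim r^{d-2}$. On $\Omega^t$, we obtain
\[U[W]\ge U_0[W]+\frac2N\sum_ie_i\cdot\zeta_i-C\frac{n(r)}{Nr^2}\Theta,\qquad\zeta_i:=\frac1N\sum_{j:j\ne i}\nabla_xW(y_i,y_j)-\nabla W\mu(y_i).\]
By independence, $\E|\zeta_i|^2\lesssim r^{d-2}/N$. We conclude by~\eqref{eq:iid} and the Cauchy--Schwarz inequality, using~\eqref{eq:trivial} outside $\Omega^t$.
\end{proof}

\begin{prop}\label{prop:sub}
Let $s<d-2$. For all $t\in[0,T]$ and all deterministic $\psi$ with $\|\psi\|_{2m}\le1$,
\begin{equation}\label{eq:sub}
\E\Big[|\Ec^t|+\Ac^t+|Q^t[\nabla\psi]|+\Theta^t+\int_0^TD\Big]\lesssim\e_N.
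\end{equation}
If in addition $s>\frac d2-1$, and if $W_r$ is admissible at scale $r$ for each $r\in(0,1]$, then
\begin{equation}\label{eq:tight}
\lim_{R\uparrow\infty}\limsup_{N\uparrow\infty}\frac1{\e_N}\int_{(0,1]\setminus[b/R,Rb]}\E\big[U^t[W_r]_-\big]\frac{dr}{r^{1+s}}=0.
\end{equation}
\end{prop}

\begin{proof}
We integrate~\eqref{eq:trivial} over $r\le b$ and~\eqref{eq:compare} over $r\ge b$. Since $Nb^{s+2}=1$, definition~\eqref{eq:eps} gives
\[b^{d-s}+\frac1N\Big(\int_b^1r^{\frac d2-1-s}\frac{dr}r\Big)^2\lesssim\e_N,\qquad\int_b^1\frac{n(r)}{Nr^2}\frac{dr}{r^{1+s}}=\int_b^1\Big(\big(\tfrac br\big)^{s+1}+r^{d-2-s}\Big)\frac{dr}r\lesssim1.\]
The remaining integral is $\frac1N\int_b^1r^{d/2-s}\frac{dr}r$. It is $O(N^{-1})$ for $s<\frac d2$, and $O(\e_N(Nb^{d/2})^{-1}\log N)$ for $s\ge\frac d2$. It is thus always $O(\e_N)$, and it is $o(\e_N)$ if $s>\frac d2-1$. Therefore~\eqref{eq:key} yields, for $C_2$ large enough,
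\[\E\big[\Ac+|Q[\nabla\psi]|+\Theta\big]+\e_N\lesssim\Psi:=\E\Ec+C_2(\e_N+\E\Theta).\]
Since $\partial_te_i=u(x_i)-u(y_i)+w_i$, we have $C_2\partial_t\Theta\le\frac12D+C\Theta$. Adding~\eqref{eq:dE}, we get
\[\Psi^t+\frac12\int_0^t\E D\le\Psi^0+C\int_0^t\Psi.\]
All terms are finite, because the particle energy is nonincreasing and initially has finite expectation. As $\Psi^0\lesssim\e_N$, this proves~\eqref{eq:sub}.

In~\eqref{eq:tight}, the range $r\le b/R$ contributes $O(R^{s-d})$. For $r\ge Rb$, we combine~\eqref{eq:compare}, \eqref{eq:trivial} and~\eqref{eq:sub} to get
\[\E\big[U[W_r]_-\big]\lesssim\frac{r^{d/2}}N+\Big(\frac{r^{d-2}\e_N}N\Big)^{\frac12}+\frac{\e_N}{Nbr}+(r^{d-2}\e_N)\wedge\frac1N.\]
These four terms contribute $o(1)$, $O(R^{\frac d2-1-s})$, $O(R^{-s-1})$ and $o(1)$, respectively. For the last one we use dominated convergence and $N\e_N\to\infty$.
\end{proof}

In view of~\eqref{eq:RQ}, \eqref{eq:virial} and Lemma~\ref{lem:dual}, Propositions~\ref{prop:det} and~\ref{prop:sub} prove Theorem~\ref{th:main}(i).

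\subsection{Dissipation by close pairs}

In this section we assume $s\ge d-2$, so that $\e_N=\ell^{d-s}$. Since $s>0$, we also have $2s+2>d$, that is,
\[a:=\frac{d-s}{s+2}<1.\]
We have no description of the microscopic dynamics in this regime, and we rely instead on an alternative. Either many particles move away from their mean-field trajectories, or many close pairs survive and keep repelling each other. Both cases cost dissipation.

\begin{prop}[Lower bound on the dissipation]\label{prop:diss}
Let $s\ge d-2$. There are $c,t_0>0$ such that, for each $t\in(0,t_0]$,
\[\Pm\Big[\int_0^{t/2}D\ge c\,t^a\e_N\Big]\to1.\]
\end{prop}

\begin{proof}
Set $\delta:=(t/2)^{1/(s+2)}$ and $t_1:=\delta^{s+2}\ell^{s+2-d}\le t/2$. We take $t_0$ so small that $\delta\le\frac14$, and that $Y^\tau$ and its inverse are $2$-Lipschitz for $\tau\le t_0$. The constants below do not depend on $\delta$.

\medskip
\noindent{\it Step 1: Isolated pairs.}
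Let $\Pc$ be the set of pairs $i<j$ such that $|x_i^\circ-x_j^\circ|\le\delta\ell$ and no other initial point lies within $20\ell$ of $x_i^\circ$ or $x_j^\circ$. Given these two points, the latter event has probability at least $(1-C/N)^N$. Hence $\E|\Pc|\gtrsim\delta^dN$ for large $N$.

Moving one initial point changes $|\Pc|$ by $O(1)$, so $\operatorname{Var}|\Pc|\lesssim N$ by the Efron--Stein inequality. Using also Proposition~\ref{prop:det}, we may thus work on an event of probability tending to $1$ on which
\[|\Pc|\gtrsim\delta^dN,\qquad\sup_{[0,T]}\Ac\lesssim\e_N.\]

\medskip
\noindent{\it Step 2: The far field.}
Set $\lambda:=\ell^{d-s-1}$. We claim that, for any $\ell$-separated set $B\subset\R^d$,
\begin{equation}\label{eq:sample}
\frac1N\sum_{x\in B}|K^\ell\ast f(x)|^2\lesssim\lambda^2.
\end{equation}
We apply the Sobolev inequality on the disjoint balls of radius $\ell/2$ centered on $B$, then~\eqref{eq:far} and $0\le s+2-d<2$. The left-hand side of~\eqref{eq:sample} is thus at most
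\[C\int\langle\ell\xi\rangle^{2d}|\xi|^2|\widehat{g^\ell}|^2|\hat f|^2\lesssim\ell^{d-s-2}\int|\xi|^{s-d}\langle\ell\xi\rangle^{-2m}|\hat f|^2\lesssim\ell^{d-s-2}\int_\ell^\infty\Big(\iint\Phi_r\,df\,df\Big)\frac{dr}{r^{1+s}}.\]
The last integral, in which the diagonal is included, is at most $\Ac+C\ell^{-s}/N\lesssim\e_N$. This proves~\eqref{eq:sample}.

\medskip
\noindent{\it Step 3: Conclusion.}
Set $\Mc^\tau:=\{k:|e_k^\tau|\ge\delta\ell\}$. Suppose first that $|\Mc^\tau|\ge|\Pc|/4$ for some $\tau\le t_1$. Since $|e_k^\tau|\lesssim\int_0^\tau|w_k|$, we get
\[\delta^{d+2}\ell^2\lesssim\Theta^\tau\lesssim t_1\int_0^{t_1}D,\]
that is, $\int_0^{t_1}D\gtrsim\delta^{d-s}\e_N$.

Suppose now that $|\Mc^\tau|<|\Pc|/4$ for all $\tau\le t_1$, and fix such a time. Call $(i,j)\in\Pc$ intact if $i,j\notin\Mc$ and if no $x_k$ with $k\in\Mc$ lies within $4\ell$ of $y_i$. The points $y_i$ of different pairs are at least $10\ell$ apart, so each $k\in\Mc$ spoils at most two pairs. At least half of the pairs are therefore intact.

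For an intact pair, we have $|x_i-x_j|\le4\delta\ell\le\ell$, and no other particle lies within $2\ell$ of $x_i$. Thus~\eqref{eq:wsplit} with $\rho=\ell$ gives
\[|w_i|\ge(4\delta)^{-s-1}\lambda-|K^\ell\ast f(x_i)|-C\lambda.\]
Summing the squares over intact pairs and using~\eqref{eq:sample}, we find $D\ge(c\delta^{d-2s-2}-C)\lambda^2$. As $d<2s+2$, the constant $C$ is absorbed if $t_0$ is small enough. Then again
\[\int_0^{t_1}D\gtrsim t_1\delta^{d-2s-2}\lambda^2=\delta^{d-s}\e_N.\]
Since $\delta^{d-s}=(t/2)^a$, the result follows.
\end{proof}

\subsection{Two-body dynamics}\label{sec:pairs}

In this section and the next, we assume $\frac d2-1<s<d-2$. The typical number of pairs at distance of order $b$ is $p_N:=N^2b^d$. We have
\[p_N\to\infty,\qquad Nb^d\to0,\qquad\e_N=b^{d-s}=b^2p_N/N.\]
Estimate~\eqref{eq:sub} therefore gives
\begin{equation}\label{eq:action}
\sup_{t\le T}\E\sum_i|e_i^t|^2+\E\int_0^T\sum_i|w_i|^2\lesssim b^2p_N.
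\end{equation}

We first record some properties of~\eqref{eq:Z}. Since $\partial_t|Z|^{s+2}=2(s+2)+O(|Z|^{s+2})$, the solution exists on $[0,T]$. With Duhamel's formula, we get
\begin{equation}\label{eq:Zbounds}
|Z^t|^{s+2}\simeq|z|^{s+2}+t,\qquad|A^tz|\simeq|z|,\qquad|Z^t-A^tz|\lesssim|z|^{-s-1}.
\end{equation}
Hence, if $|F(z)|+|z||\nabla F(z)|\lesssim|z|^{-s}$, then
\begin{equation}\label{eq:dom}
|F(Z^t)-F(A^tz)|\lesssim|z|^{-s}\wedge|z|^{-2s-2}.
\end{equation}
The right-hand side is integrable on $\R^d$, which justifies~\eqref{eq:Pi}.

Fix $R>1$, and set $z_{ij}:=(x_j-x_i)/b$. Let $\Pc_R$ be the set of ordered pairs $(i,j)$ such that $1/R\le|z_{ij}^0|\le R$ and no other initial point lies within $Rb$ of $x_i^\circ$ or $x_j^\circ$. Each particle belongs to at most one such pair, up to order.

For any bounded continuous function $F$, we have
\begin{equation}\label{eq:lln}
\frac1{p_N}\sum_{\Pc_R}F(x_i^\circ,z_{ij}^0)\to\iint_{1/R\le|z|\le R}F(x,z)\mu^\circ(x)^2dxdz\quad\text{in }\Ld^1(\Pm),\qquad\E|\Pc_R|^2\lesssim_Rp_N^2.
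\end{equation}
Indeed, without the isolation condition, the normalized sum has the stated limiting mean, and its variance is $O((p_N+N^3b^{2d})/p_N^2)=o(1)$. The isolation condition removes only $O(p_NNb^d)$ pairs on average.

\begin{prop}[Most close pairs follow~\eqref{eq:Z}]\label{prop:pairs}
For all $R>1$,
\begin{equation}\label{eq:follow}
\E\sum_{\Pc_R}1\wedge\sup_{t\le T}\big|z_{ij}^t-Z^t(x_i^\circ,z_{ij}^0)\big|=o(p_N).
\end{equation}
Moreover, for all $t\in[0,T]$,
\begin{equation}\label{eq:Dliminf}
\liminf_{N\uparrow\infty}\frac1{\e_N}\E\int_0^tD\ge2\int_0^t\iint|K(Z^\tau(x,z))|^2\mu^\circ(x)^2dx\,dz\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
In this proof, constants may depend on $R$. By~\eqref{eq:Zbounds}, we can choose $R'\ge2$ such that $2/R'\le|Z^t|\le R'/2$ whenever $1/R\le|z|\le R$. Set $\Kc:=\{1/R'\le|z|\le R'\}$, and define the force exerted on a pair by the rest of the system,
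\[\sigma_{ij}:=\Big(\frac{w_j-w_i}b-2K(z_{ij})\Big)\mathbf 1_{z_{ij}\in\Kc}.\]

\medskip
\noindent{\it Step 1: Close pairs remain isolated.}
For fixed $t$ and $\rho\le\frac14$, set
\[I_{ij}:=\sum_{k\ne i,j}\Big(\frac b{|x_k-x_i|}\Big)^{s+2}\mathbf 1_{|x_k-x_i|\le3\rho}.\]
We show that
\begin{equation}\label{eq:I}
\limsup_{N\uparrow\infty}\frac1{p_N}\E\sum_{\Pc_R}1\wedge I_{ij}\lesssim\rho^{d-s-2}.
\end{equation}
Fix $\Lambda\ge1$, and set $\Mc:=\{k:|e_k|\ge\Lambda b\}$. By~\eqref{eq:action}, $\E|\Mc|\lesssim\Lambda^{-2}p_N$. Define
\[\vartheta(x):=\mathbf 1_{|x|\le4\Lambda b}+(b/|x|)^{s+2}\mathbf 1_{4\Lambda b<|x|\le4\rho}.\]
Let $N$ be large and $i\notin\Mc$. The $k$-th term of $I_{ij}$, truncated at $1$, is $\lesssim\vartheta(y_k-y_i)$ if $k\notin\Mc$. It is $\lesssim\vartheta(x_k-y_i)$ in any case. Hence
\[\sum_{\Pc_R}1\wedge I_{ij}\lesssim|\Mc|+\sum_{\Pc_R}\sum_{k\ne i,j}\vartheta(y_k-y_i)+|\Mc|\sup_x\sum_i\vartheta(x-y_i).\]
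In the middle term, we enlarge $\Pc_R$ to all pairs with $|z_{ij}^0|\le R$. By independence, its expectation is then at most
\[Cp_NN\int\vartheta\lesssim p_N\big(N(\Lambda b)^d+\rho^{d-s-2}\big).\]
On the event $\Omega^t$ of Lemma~\ref{lem:compare}, the supremum in the last term is at most
\[Cn(4\Lambda b)+C\int_b^1\Big(\frac br\Big)^{s+2}n(r)\frac{dr}r\lesssim\Lambda\]
for large $N$. Outside $\Omega^t$, we simply bound the left-hand side by $N$. The limit superior in~\eqref{eq:I} is thus $\lesssim\rho^{d-s-2}+\Lambda^{-1}$, and we let $\Lambda\uparrow\infty$.

\medskip
\noindent{\it Step 2: The force $\sigma_{ij}$ is negligible.}
We show that
\begin{equation}\label{eq:sigma}
\E\sum_{\Pc_R}\int_0^T|\sigma_{ij}|=o(p_N).
\end{equation}
Let $z_{ij}\in\Kc$, and let $N$ be so large that $R'b\le\rho$. We subtract the identities~\eqref{eq:wsplit} for $j$ and $i$, and divide by $b$. The mutual interaction of $i$ and $j$ gives exactly $2K(z_{ij})$.

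If $I_{ij}\le(2R')^{-s-2}$, every other particle is at distance at least $2R'b$ from $x_i$. By the mean value theorem, the rest of the sum then contributes $O(I_{ij})$. By~\eqref{eq:far} and the Cauchy--Schwarz inequality, $\|\nabla K^\rho\ast f\|_{\Ld^\infty}\le C_\rho V^{1/2}$. In all cases we deduce
\[1\wedge|\sigma_{ij}|\lesssim1\wedge I_{ij}+C_\rho V^{\frac12}+\rho^{d-s}.\]
We sum over $\Pc_R$ and use~\eqref{eq:I}, \eqref{eq:lln} and $\E V\lesssim\e_N$. Letting $N\uparrow\infty$ and then $\rho\downarrow0$, we get $\E\sum_{\Pc_R}1\wedge|\sigma_{ij}|=o(p_N)$ at each time. By dominated convergence, the same holds after integration in time.

On the other hand, $|\sigma_{ij}|\lesssim1+(|w_i|+|w_j|)/b$. Since the pairs are disjoint, \eqref{eq:action} gives $\E\sum_{\Pc_R}\int_0^T(1+|\sigma_{ij}|)^2\lesssim p_N$. As $|\sigma|\le(1\wedge|\sigma|)^{1/2}(1+|\sigma|)$, claim~\eqref{eq:sigma} follows from the Cauchy--Schwarz inequality.

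\medskip
\noindent{\it Step 3: Conclusion.}
As long as $z_{ij}\in\Kc$, we have
\[\partial_tz_{ij}=\nabla u(y_i)z_{ij}+2K(z_{ij})+\sigma_{ij}+O(b+|e_i|).\]
We apply Gronwall's lemma up to the first time at which $|z_{ij}-Z|=1/R'$. This bounds the summand in~\eqref{eq:follow} by $C\int_0^T(|\sigma_{ij}|+b+|e_i|)$. So~\eqref{eq:follow} follows from~\eqref{eq:sigma} and~\eqref{eq:action}.

Using once more that the pairs are disjoint, we find
\[\frac D{\e_N}\ge\frac1{2p_N}\sum_{\Pc_R}\Big|\frac{w_j-w_i}b\Big|^2\ge\frac2{p_N}\sum_{\Pc_R}\Big(|K(z_{ij})|^2\mathbf 1_{z_{ij}\in\Kc}-C|\sigma_{ij}|\Big).\]
By~\eqref{eq:sigma}, \eqref{eq:follow} and~\eqref{eq:lln}, this gives~\eqref{eq:Dliminf} with the integral restricted to $1/R\le|z|\le R$. It remains to let $R\uparrow\infty$.
\end{proof}

\subsection{Identification of the stress}

For a function $F(x,z)$, set
\[\Gamma^t(F):=\iint\Big(F\big(Y^t(x),Z^t(x,z)\big)-F\big(Y^t(x),A^t(x)z\big)\Big)\mu^\circ(x)^2dxdz.\]
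We have $\mu^t(Y^t)\det A^t=\mu^\circ$. Hence $\int\nabla v:\Pi^t=\Gamma^t(\nabla v(x):S(z))$. Also, if $F$ is bounded and decays exponentially in $z$, the subtracted part of $\Gamma^t(F)$ equals $\iint F(x,z)\mu^t(x)^2dxdz$.

Equation~\eqref{eq:Z} gives
\[\partial_t\big(g(Z^t)-g(A^tz)\big)=-2|K(Z^t)|^2-\nabla u^t(Y^t):\big(S(Z^t)-S(A^tz)\big).\]
Integrating, with the help of~\eqref{eq:dom}, we obtain the limiting version of~\eqref{eq:dE}:
\begin{equation}\label{eq:limitE}
\Gamma^t(g)=-2\int_0^t\iint|K(Z^\tau)|^2\mu^\circ(x)^2dx\,dz\,d\tau-\int_0^t\int\nabla u^\tau:\Pi^\tau\,dx\,d\tau.
\end{equation}

\begin{prop}\label{prop:stress}
Let $\frac d2-1<s<d-2$. For all $t\in[0,T]$ and $\psi\in X^\infty$, we have in $\Ld^1(\Pm)$
\[\e_N^{-1}\Ec^t\to\Gamma^t(g)=\frac1s\int\operatorname{tr}\Pi^t,\qquad\e_N^{-1}Q^t[\nabla\psi]\to\int\nabla^2\psi:\Pi^t.\]
\end{prop}

\begin{proof}
We may assume $\|\psi\|_{2m}\le1$, and we use the notation of Lemma~\ref{lem:comm}. Let $W_r$ be a fixed linear combination of $\Phi_r$, $\Phi_{2r}$ and $k_r$. For $\varrho>0$, let $W_\varrho^*(x,z)$ be the same combination of $\Phi_\varrho(z)$, $\Phi_{2\varrho}(z)$ and $-(\nabla v(x)z)\cdot\nabla\Phi_\varrho(z)$. Then
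\begin{equation}\label{eq:blowup}
|W_{b\varrho}(x,x+bz)-W_\varrho^*(x,z)|\lesssim_\varrho b\,e^{-|z|/(3\varrho)}.
\end{equation}
The argument for~\eqref{eq:dom} also shows that $\int_0^\infty|\Gamma^t(W_\varrho^*)|\frac{d\varrho}{\varrho^{1+s}}\lesssim1$, and that this integral in $\varrho$ commutes with $\Gamma^t$ when absolute values are removed. We define the defect
\[\Delta_\varrho^t[W]:=b^{-d}U^t[W_{b\varrho}]-\Gamma^t(W_\varrho^*).\]

\medskip
\noindent{\it Step 1: Lower semicontinuity.}
We show that, for $W\in\{\Phi,W^+,W^-\}$ and each $t$,
\begin{equation}\label{eq:lsc}
\int_0^{1/b}\E\big[\Delta_\varrho^t[W]_-\big]\frac{d\varrho}{\varrho^{1+s}}\to0.
\end{equation}
Fix $\varrho$ first. By~\eqref{eq:blowup}, the function $b^{-d}W_{b\varrho}\mu$ converges uniformly to the Schwartz function $\mu(x)\int W_\varrho^*(x,z)dz$. Using~\eqref{eq:Vcontrols} and $\E V\to0$, we get in $\Ld^1(\Pm)$
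\[b^{-d}U[W_{b\varrho}]=\frac1{p_N}\sum_{i\ne j}W_{b\varrho}(x_i,x_j)-\iint W_\varrho^*(x,z)\mu^t(x)^2dxdz+o(1).\]
Since $W\ge0$, restricting the sum to $\Pc_R$ can only decrease it. By~\eqref{eq:blowup}, \eqref{eq:action}, \eqref{eq:follow} and~\eqref{eq:lln}, the restricted normalized sum converges in $\Ld^1(\Pm)$ to
\[\iint_{1/R\le|z|\le R}W_\varrho^*\big(Y^t(x),Z^t(x,z)\big)\mu^\circ(x)^2dxdz.\]
Letting $R\uparrow\infty$, we get $\E[\Delta_\varrho^t[W]_-]\to0$. By~\eqref{eq:trivial}, this convergence is dominated on compact subsets of $\{\varrho>0\}$. The remaining values of $\varrho$ are handled by~\eqref{eq:tight}. This proves~\eqref{eq:lsc}.

\medskip
\noindent{\it Step 2: The energy defect controls the stress defect.}
Set
\[\Xi(t):=\limsup_{N\uparrow\infty}\E\bigg[\int_0^{1/b}|\Delta_\varrho^t[\Phi]|\frac{d\varrho}{\varrho^{1+s}}+\frac{V^t}{\e_N}\bigg].\]
By~\eqref{eq:sub}, this function is bounded on $[0,T]$. We substitute $r=b\varrho$ in~\eqref{eq:Edec}. Since $N\e_N\to\infty$, we get
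\[\frac{\Ec^t}{\e_N}-\Gamma^t(g)=\int_0^{1/b}\Delta_\varrho^t[\Phi]\frac{d\varrho}{\varrho^{1+s}}+\frac{V^t}{\e_N}+o(1).\]
By~\eqref{eq:lsc}, it follows that
\begin{equation}\label{eq:Xi}
\limsup_{N\uparrow\infty}\E\Big|\frac{\Ec^t}{\e_N}-\Gamma^t(g)\Big|\le\Xi(t)=\limsup_{N\uparrow\infty}\frac{\E\Ec^t}{\e_N}-\Gamma^t(g).
\end{equation}
By linearity, we also have
\[|\Delta_\varrho[k]|\le C_0|\Delta_{2\varrho}[\Phi]|+\Delta_\varrho[W^+]_-+\Delta_\varrho[W^-]_-.\]
We integrate this in $\varrho$, using~\eqref{eq:Vcontrols} in the range $1\le2b\varrho\le2$. With~\eqref{eq:Qdec} and~\eqref{eq:lsc}, we obtain
\begin{equation}\label{eq:QXi}
\limsup_{N\uparrow\infty}\E\Big|\frac{Q^t[\nabla\psi]}{\e_N}-\int\nabla^2\psi:\Pi^t\Big|\lesssim\Xi(t).
\end{equation}

\medskip
\noindent{\it Step 3: Conclusion.}
We integrate~\eqref{eq:dE} in time, take expectations, and divide by $\e_N$. The initial term tends to $0$. We bound the dissipation from below by~\eqref{eq:Dliminf}. For the commutator we use~\eqref{eq:QXi} with $\psi$ proportional to $h^\tau$, together with Fatou's lemma, which applies thanks to~\eqref{eq:sub}. Comparing the result with~\eqref{eq:limitE}, we get
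\[\limsup_{N\uparrow\infty}\frac{\E\Ec^t}{\e_N}\le\Gamma^t(g)+C\int_0^t\Xi.\]
By~\eqref{eq:Xi}, this means $\Xi(t)\le C\int_0^t\Xi$, so $\Xi=0$. The claims now follow from~\eqref{eq:Xi} and~\eqref{eq:QXi}.
\end{proof}

Theorem~\ref{th:main}(iii) follows from this proposition, from~\eqref{eq:RQ} and~\eqref{eq:virial}, and from dominated convergence in time.

\subsection{Optimality and central limit theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
By~\eqref{eq:defR}, the expectation in the statement equals $\E R_N^t(|x|^2)$. We treat the three regimes separately, and we keep the notation $a=\frac{d-s}{s+2}$.

\medskip
\noindent{\it Case $s<\frac d2-1$.}
We have $\E\Ec^0=-c/N$ with $c>0$. By~\eqref{eq:dE} and~\eqref{eq:sub}, $\E\Ec^\tau\le(-c+C\tau)/N$. Then~\eqref{eq:virial} gives $\E R_N^t(|x|^2)\le(-sct+Ct^2)/N$, which is the claim for small $t$.

\medskip
\noindent{\it Case $\frac d2-1<s<d-2$.}
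In~\eqref{eq:Z}, we rescale time by $t$ and the variable $z$ by $t^{1/(s+2)}$. This leaves the term $2K$ unchanged and multiplies $\nabla u$ by $t$. The bound~\eqref{eq:dom} holds uniformly for the rescaled equation, so $\|\Pi^t\|_{\Ld^1}\lesssim t^a$.

Without the term $\nabla u$, the solution is radial and explicit. Dominated convergence thus gives, as $t\downarrow0$, against bounded continuous functions,
\begin{equation}\label{eq:smallt}
t^{-a}\Pi^t\rightharpoonup-\kappa(\mu^\circ)^2\Id,\qquad\kappa:=\frac1d\int_{\R^d}\Big(|z|^{-s}-\big(|z|^{s+2}+2(s+2)\big)^{-\frac s{s+2}}\Big)dz>0.
\end{equation}
By~\eqref{eq:virial} and Proposition~\ref{prop:stress}, $\e_N^{-1}R_N^t(|x|^2)$ converges in $\Ld^1(\Pm)$ to a constant of the form $\int_0^t\int\operatorname{tr}\Pi^\tau+O(t^{2+a})$. By~\eqref{eq:smallt}, this constant is negative for small $t>0$.

\medskip
\noindent{\it Case $s\ge d-2$.}
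With probability tending to $1$, we have $|\Ec^0|\le t\e_N$ and the bound of Proposition~\ref{prop:diss} holds. On this event, \eqref{eq:dE} and Proposition~\ref{prop:det} give
\[\Ec^\tau\le\big(Ct-ct^a\mathbf 1_{\tau\ge t/2}\big)\e_N\qquad\text{for all }\tau\le t.\]
By~\eqref{eq:virial}, we then have $R_N^t(|x|^2)\le(Ct^2-ct^{1+a})\e_N$. As $a<1$, this proves the bound in probability for small $t$.

Finally, Proposition~\ref{prop:det} gives $|R_N^t(|x|^2)|\lesssim|\Ec^0|+\e_N$ with $\E|\Ec^0|=o(\e_N)$. The complementary event therefore contributes $o(\e_N)$ to the expectation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
We have $d-2\le\frac{2(d-1)}3\le\frac d2$ for $d\le4$, and the reverse inequalities for $d\ge4$. By~\eqref{eq:eps}, the quantity $\sqrt N\e_N$ thus tends to $0$ if $s<s_*$, equals $1$ if $s=s_*$, and tends to $\infty$ if $s>s_*$. Note also that $s_*>\frac d2-1$.

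The classical central limit theorem applies to the first term on the right of~\eqref{eq:defR}. Items~(i) and~(iii), as well as the tightness in~(ii), then follow from Theorem~\ref{th:main}(i)--(ii).

If $s=s_*$, Theorem~\ref{th:main}(ii) gives
\[\limsup_{N\uparrow\infty}\Pm\big[\eta_N^t(|x|^2)>-c_t/2\big]<\tfrac12,\]
which rules out any centered Gaussian limit. If moreover $d\ge5$, then $s_*<d-2$, and Theorem~\ref{th:main}(iii) identifies the limit.
\end{proof}

\end{document}
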